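\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[All negative moments of GMC in one step]{All negative moments of Gaussian multiplicative chaos in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Garban, Holden, Sep\'ulveda and Sun: a subcritical Gaussian multiplicative chaos over any base measure of finite energy has negative moments of all orders. We shift the field at $k$ points at once, and obtain a moment of order proportional to $-k$ directly from the H\"older and FKG inequalities. The proof uses no bootstrap, no Gaussian concentration and no Ehrhard inequality.
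\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Given a log-correlated Gaussian field $h$ and a base measure $\sigma$, Kahane's theory of Gaussian multiplicative chaos (GMC) \cite{Kah} constructs a random measure which plays the role of $e^{\gamma h}\sigma$. We are concerned with how small its total mass $M$ can be. The earlier approaches to this question fall into three groups.

\begin{itemize}
\item For Lebesgue measure one can use scaling. Robert and Vargas \cite{RV} obtained all negative moments by adapting an argument of Molchan \cite{Mol} for cascades. Duplantier and Sheffield \cite[Lemma 4.5]{DS} proved a log-normal bound on the lower tail.

\item Garban, Holden, Sep\'ulveda and Sun \cite{GHSS} treated every base measure of finite energy, in two stages. They first obtain a moment of small negative order from a change of measure and the FKG inequality. They then double the order repeatedly, using the Markov property of the free field, the Borell--TIS inequality and Kahane's convexity inequality. The account in \cite[Chapter 3]{BP} also has these two stages.

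\item After regularisation, $\log M$ is a convex function of the field. Lower tails of such functions can be bounded by Gaussian concentration and a gradient estimate, following Talagrand (see \cite{CH}), or by Ehrhard's inequality \cite{Ehr}, as in \cite{PV,Chen}. Liu and Xie \cite[Section 6.1]{LX} recently derived negative moments of GMC by the second route, and the convexity they use holds for any base measure. This is the shortest earlier argument that we know. Its difficulty lies in Ehrhard's inequality, a sharp Gaussian Brunn--Minkowski theorem which implies the Gaussian isoperimetric inequality.
\end{itemize}

\subsection{Results}
Let $h$ be the zero-boundary Gaussian free field (GFF) in the unit disk $\D$. Let $\sigma$ be a non-zero Borel measure with compact support $K\subset\D$ and finite $d$-energy $\cE_d(\sigma)$, and write $\mu^\gamma$ for the GMC of $h$ with base measure $\sigma$ and parameter $\gamma$. The definitions are recalled in Section~\ref{s.prelim}. We give a new proof of the main theorem of \cite{GHSS}.

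\begin{thm}\label{t.main}
Suppose that $\cE_d(\sigma)<\infty$ and $0<\gamma<\sqrt{2d}$, and set $M:=\mu^\gamma(\D)$. Then $\E[M^{-p}]<\infty$ for every $p>0$. Moreover, for each $n\in\N$ there is $t_0=t_0(\sigma,\gamma,n)>0$ such that
\[
\E\big[e^{-tM}\big]\le t^{-n}\qquad\text{for all }t\ge t_0.
\]
\end{thm}

The case $\gamma=0$ is trivial, and a negative parameter is handled by replacing $h$ with $-h$.

The proof is the chain of inequalities \eqref{e.chain} below, followed by Fatou's lemma. It takes from GMC theory only the convergence theorem which defines the measures. Its other tools are the Cameron--Martin formula, H\"older's inequality and the Gaussian FKG inequality. The last is one integration by parts, which we include.

The closest earlier argument is the first stage of \cite{GHSS}. We owe to it the ideas of weighting by the mass, of controlling the resulting singularity with a larger parameter $\gamma'$, and of decoupling by FKG. Shifting at several points is also familiar, from the computation of positive integer moments. Our observation is that with $k$ points the gain is $M^k$, while the loss in H\"older's inequality is a fraction $\gamma/\gamma'$ of the exponent which does not depend on $k$. The second stage of \cite{GHSS} is therefore unnecessary.

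\begin{remark}
Ehrhard's inequality gives a log-normal lower tail, as well as sharp comparisons between moments \cite{LX}. We do not recover these comparisons. We do recover the log-normal tail, in Proposition~\ref{p.lognormal}, which is not needed for Theorem~\ref{t.main}.
\end{remark}

\begin{remark}
The proof applies in any dimension to log-correlated fields with non-negative covariance. If the covariance is only bounded below, add an independent Gaussian constant to the field. This multiplies $M$ by an independent log-normal variable, and so does not affect the finiteness of its moments.
\end{remark}

\section{Preliminaries}\label{s.prelim}

\subsection{Energy}
For $d>0$, set
\[
\cE_d(\sigma):=\iint |x-y|^{-d}\,\sigma(dx)\sigma(dy).
\]
If this is finite, then $\sigma$ has finite mass and no atoms. In particular its support $K$ is an infinite set.

\subsection{The free field and its chaos}
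The covariance of $h$ is
\[
G(x,y)=\log\frac{|1-x\bar y|}{|x-y|},\qquad\text{and}\qquad 0\le G(x,y)\le\log\frac2{|x-y|}.
\]
Let $h_\eps$ be the convolution of $h$ with a smooth probability density $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$ supported in $B(0,\eps)$. Throughout, $\eps$ runs along a sequence tending to $0$ and is smaller than the distance from $K$ to $\partial\D$. Then $h_\eps$ is a continuous centred Gaussian field on $K$, whose covariance $G_\eps$ satisfies
\begin{equation}\label{e.cov}
G_\eps\ge0,\qquad\text{and}\qquad G_\eps(x,y)\le\log(4/r)\quad\text{if }|x-y|\ge r\ge4\eps.
\end{equation}
For $a>0$, put
\[
m^a_\eps(x):=e^{a h_\eps(x)-\frac{a^2}2G_\eps(x,x)},\qquad \mu^a_\eps(dx):=m^a_\eps(x)\,\sigma(dx).
\]
The GMC measures are defined by the following standard result; see \cite[Theorem 1.1]{Ber}, and also \cite{Kah,Sha}.

\begin{prop}\label{p.gmc}
If $\cE_d(\sigma)<\infty$ and $0<a<\sqrt{2d}$, there is a random measure $\mu^a$ such that $\mu^a_\eps(A)\to\mu^a(A)$ in $L^1$ for every Borel set $A\subset\D$. In particular, $\E[\mu^a(A)]=\sigma(A)$.
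\end{prop}

\subsection{A correlation inequality}
We need Pitt's Gaussian FKG inequality \cite{Pitt}. We recall its classical proof by interpolation.

\begin{prop}[FKG inequality]\label{p.fkg}
Let $X$ be a continuous centred Gaussian field on $K$ with non-negative covariance. If $F,H:C(K)\to[0,\infty)$ are continuous, and are both non-decreasing or both non-increasing, then
\[
\E[F(X)H(X)]\ge\E[F(X)]\,\E[H(X)].
\]
\end{prop}

\begin{proof}
Truncate $F$ and $H$, replace $X$ by $\sum_jX(y_j)\chi_j$ for a fine partition of unity $(\chi_j)$, and mollify. This reduces the claim to a Gaussian vector $X\in\R^N$ with covariances $C_{ij}\ge0$ and to smooth bounded $F,H$ with bounded derivatives. Let $X'$ be an independent copy of $X$, and let $X_s:=X\cos s+X'\sin s$. Since $\frac d{ds}X_s$ is independent of $X_s$, Gaussian integration by parts gives, for $0\le s\le\pi/2$,
\[
\frac d{ds}\E[F(X)H(X_s)]=-\sin s\sum_{i,j}C_{ij}\,\E[\partial_iF(X)\,\partial_jH(X_s)]\le0.
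\]
Now compare $s=0$ with $s=\pi/2$.
\end{proof}

\subsection{A change of measure at $k$ points}
For $\bx=(x_1,\dots,x_k)\in K^k$, set
\[
f_\bx(y):=\sum_iG_\eps(x_i,y),\qquad V(\bx):=\sum_{i<j}G_\eps(x_i,x_j)\ge0.
\]
The Cameron--Martin formula says that if $Y$ is centred and jointly Gaussian with $h_\eps$, then weighting by $e^{Y-\E[Y^2]/2}$ shifts $h_\eps$ by the function $\E[Yh_\eps(\cdot)]$. Taking $Y=a\sum_ih_\eps(x_i)$, we get for every measurable $F\ge0$
\begin{equation}\label{e.cm}
\E\Big[F(h_\eps)\prod_im^a_\eps(x_i)\Big]=e^{a^2V(\bx)}\,\E\big[F(h_\eps+af_\bx)\big].
\end{equation}

\section{Negative moments satisfy a product inequality}

The next lemma bounds a negative moment from above in terms of another expectation, which only has to stay away from $0$. It concerns the regularised field, and uses nothing about $\sigma$ beyond $0<\sigma(K)<\infty$. We write $M_\eps:=\mu^\gamma_\eps(\D)$.

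\begin{lemma}\label{l.key}
Let $0<\gamma<\gamma'$ and $\theta:=\gamma/\gamma'$. For every integer $k\ge1$,
\begin{equation}\label{e.key}
\E\big[M_\eps^{-(1-\theta)k}\big]\cdot
\E\Big[M_\eps^{-\theta k}\int_{K^k}e^{-\gamma'^2V(\bx)}\prod_i\mu^{\gamma'}_\eps(dx_i)\Big]\le1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\bx\in K^k$. Shifting $h_\eps$ by $af_\bx$ turns $M_\eps$ into
\[
Z_a:=\int e^{a\gamma f_\bx}\,d\mu^\gamma_\eps.
\]
Since $\gamma=\theta\gamma'$, H\"older's inequality gives $Z_\gamma\le M_\eps^{1-\theta}Z_{\gamma'}^{\theta}$. Both $M_\eps$ and $Z_{\gamma'}$ are positive, continuous, increasing functions of $h_\eps$. Therefore
\begin{equation}\label{e.chain}
\begin{aligned}
\E\Big[M_\eps^{-k}\prod_im^\gamma_\eps(x_i)\Big]
&\ge\E\big[Z_\gamma^{-k}\big]\\
&\ge\E\big[M_\eps^{-(1-\theta)k}\,Z_{\gamma'}^{-\theta k}\big]\\
&\ge\E\big[M_\eps^{-(1-\theta)k}\big]\,\E\big[Z_{\gamma'}^{-\theta k}\big]\\
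&=\E\big[M_\eps^{-(1-\theta)k}\big]\,
\E\Big[M_\eps^{-\theta k}e^{-\gamma'^2V(\bx)}\prod_im^{\gamma'}_\eps(x_i)\Big].
\end{aligned}
\end{equation}
The four steps are \eqref{e.cm} with $a=\gamma$ and $V\ge0$, the H\"older bound, the FKG inequality, and \eqref{e.cm} with $a=\gamma'$. Integrate against $\sigma^{\otimes k}(d\bx)$. The left side becomes $\E[M_\eps^{-k}M_\eps^k]=1$, and the right side becomes the product in \eqref{e.key}.
\end{proof}

\section{Proof of the main theorem}

It remains to let $\eps\to0$ in Lemma~\ref{l.key}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $\gamma'\in(\gamma,\sqrt{2d})$ and $k\ge2$. As $K$ is infinite, there are disjoint closed disks $B_1,\dots,B_k\subset\D$ of positive $\sigma$-measure. By \eqref{e.cov}, there is $c>0$ such that $e^{-\gamma'^2V}\ge c$ on $K^k\cap(B_1\times\dots\times B_k)$ for all small $\eps$. By Proposition~\ref{p.gmc} and Fatou's lemma, the $\liminf$ of the second factor in \eqref{e.key} is thus at least
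\[
b:=c\,\E\Big[(1+M)^{-\theta k}\prod_i\mu^{\gamma'}(B_i)\Big].
\]
We have $b>0$. Indeed, $M<\infty$ a.s., and the FKG inequality for $h_\eps$ gives in the limit
\[
\E\Big[\prod_i\big(1\wedge\mu^{\gamma'}(B_i)\big)\Big]\ge\prod_i\E\big[1\wedge\mu^{\gamma'}(B_i)\big],
\]
which is positive because $\E[\mu^{\gamma'}(B_i)]=\sigma(B_i)>0$. Fatou's lemma applied to the first factor in \eqref{e.key} now yields
\[
\E\big[M^{-(1-\theta)k}\big]\le1/b<\infty.
\]
Since $\theta<1$ is fixed and $k$ is arbitrary, all negative moments are finite. Finally, $e^{-u}\le(n+1)!\,u^{-n-1}$ for $u>0$, so $\E[e^{-tM}]\le t^{-n}$ as soon as $t\ge t_0:=(n+1)!\,\E[M^{-n-1}]$.
\end{proof}

This completes the proof. As a complement, we show that keeping track of $k$ in Lemma~\ref{l.key} gives a log-normal tail.

\begin{prop}\label{p.lognormal}
In the setting of Theorem~\ref{t.main}, there is $c>0$ such that $\P(M\le s)\le e^{-c(\log s)^2}$ for all sufficiently small $s>0$.
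\end{prop}

\begin{proof}
We may assume $\sigma(K)=1$. Fix $\gamma<\gamma'<\gamma''<\sqrt{2d}$ and put $\delta:=\gamma'(\gamma''-\gamma')$, so that $\delta ue^{\gamma'^2u}\le e^{\gamma'\gamma''u}$ for $u\ge0$. Write $\nu:=\mu^{\gamma'}_\eps$ and, for $R\ge1$,
\[
S:=\Big\{x\in K:\int G_\eps(x,y)\,\nu(dy)\le R\Big\}.
\]
Applying \eqref{e.cm} with one point, first for $a=\gamma'$ and then for $a=\gamma''$, we find
\begin{align*}
\E[\nu(K\setminus S)]
&\le\int\P\Big(\int e^{\gamma'\gamma''G_\eps(x,y)}\,\nu(dy)>\delta R\Big)\,\sigma(dx)\\
&=\E\big[\mu^{\gamma''}_\eps(K)\,\1_{\{\nu(K)>\delta R\}}\big].
\end{align*}
By Proposition~\ref{p.gmc}, the total masses are uniformly integrable in $\eps$. We can therefore choose $R$, independently of $\eps$, so that this expectation and $\E[\nu(K)\1_{\{M_\eps>R\}}]$ are both at most $1/4$. The event
\[
A:=\{\nu(S)\ge1/4,\ M_\eps\le R\}
\]
then satisfies $\E[\nu(K)\1_A]\ge1/4$. By uniform integrability again, $\P(A)\ge c_0$ for some $c_0>0$ independent of $\eps$.

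On $A$, the mean of $V$ under the normalised restriction of $\nu^{\otimes k}$ to $S^k$ is at most $\binom k2R/\nu(S)\le2Rk^2$. By Jensen's inequality, the second factor in \eqref{e.key} is thus at least $c_0R^{-\theta k}4^{-k}e^{-2\gamma'^2Rk^2}$. Fatou's lemma gives a constant $C>0$ such that $\E[M^{-(1-\theta)k}]\le e^{Ck^2}$ for all $k\ge1$. We conclude by Markov's inequality with $k=\lfloor(1-\theta)|\log s|/(2C)\rfloor$.
\end{proof}

\end{document}
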